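\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\Lam}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

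\title[Partitions of unity in subfactors of small index]
{Partitions of unity with scalar expectations\\in subfactors of small index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popa asked which tuples of scalars are the expectations onto a subfactor
$N\subset M$ of a partition of unity in $M$, and suggested that for
$[M:N]\le4$ the answer might depend only on the index. We prove this and
list the tuples. A tuple with sum $1$ occurs exactly when each of its
entries is the expectation of a projection. The result comes from an
embedding theorem: every subfactor of index at most $4$ contains every
finite-dimensional Markov inclusion of the same index as a commuting
square. As an application, we determine all subalgebras orthogonal to
such a subfactor. We also show that the entrywise criterion holds for
every subfactor of index less than $\norm{E_{10}}^2=4.0264\ldots$, and
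that this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The position of a subfactor $N$ in a $\II$ factor $M$ is reflected in the
subalgebras $K\subset M$ that are \emph{orthogonal} to it, meaning that
$E_N(K)=\C1$ \cite{Popa83}. Popa's orthogonalization problem asks which
algebras can be placed in this position \cite[\S3.2]{Popa19}. For
$K=\C^k$ it amounts to computing the set
\[
 \Lam_{k-1}(M,N)=\Bigl\{(\alpha_1,\dots,\alpha_k):
 \text{there are projections }p_i\in M\text{ with }
 \sum_ip_i=1,\ E_N(p_i)=\alpha_i1\Bigr\}.
\]
The case $k=2$ is encoded by the relative dimension set $\Lam(M,N)$ of
those $\alpha$ for which $\alpha1$ is the expectation of a projection.
Popa computed this set below index $4$, and outside a central interval
for larger indices \cite{Popa89}. C\'aceres recently showed that the whole
central interval belongs to it when the inclusion is extremal
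\cite{Caceres26}.

Less is known for $k\ge3$. Popa posed the problem of calculating these
sets in \cite[\S3.4]{Popa19}. He asked whether they are determined by the
standard invariant, and suggested that for $[M:N]\le4$ they might be
determined by the index alone. C\'aceres asks whether the index
determines them for all extremal inclusions \cite[Rem.~6.5]{Caceres26}.
Some tuples are known to come from branch points of the principal graphs
\cite[\S3.4]{Popa19}, and others from orthonormal bases of unitaries
\cite[\S3.5]{Popa19}, \cite{BakshiGuin}. Both sources depend on the
particular inclusion. At index $2+\sqrt3$, for instance, the first gives
a triple when the principal graph is $E_6$ and none when it is $A_{11}$.

Each entry of a tuple in $\Lam_{k-1}(M,N)$ lies in $\Lam(M,N)$. We show
that for small index this is the only restriction, so that
\begin{equation}\label{eq:entrywise}
 \Lam_{k-1}(M,N)=\Bigl\{\alpha\in\Lam(M,N)^k:\ \sum_i\alpha_i=1\Bigr\}
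 \qquad\text{for all }k\ge2 .
\end{equation}

\subsection*{Main results}
Put $d=[M:N]$ and $\lambda=d^{-1}$. Define $a_0=0$, and
\begin{equation}\label{eq:recursion}
 a_{j+1}=\frac{\lambda}{1-a_j}\qquad\text{as long as }a_j<1 .
\end{equation}
We call a tuple \emph{proper} if it has at least three entries and none
of them is zero. Together with $\Lam(M,N)$, the proper tuples determine
all the sets $\Lam_{k-1}(M,N)$.

\begin{mainthm}\label{thm:A}
Every inclusion $N\subset M$ of $\II$ factors of index $d\le4$ satisfies
\eqref{eq:entrywise}, and the sets $\Lam_{k-1}(M,N)$ depend only on $d$.
Up to the order of their entries, the proper tuples that occur are the
following.
\begin{enumerate}
\item For $d=4\cos^2(\pi/h)$: the triple $(\lambda,\lambda,1-2\lambda)$
 if $h$ is even and $h\ge6$, and in addition $(a_1,a_2,a_2)$ if $h=12$,
 $(a_1,a_2,a_3)$ if $h=18$, and $(a_1,a_2,a_4)$ if $h=30$.
\item For $d=4$:
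 \[
 \bigl(\tfrac14,\tfrac14,\tfrac14,\tfrac14\bigr),\quad
 \bigl(\tfrac14,\tfrac14,\tfrac12\bigr),\quad
 \bigl(\tfrac13,\tfrac13,\tfrac13\bigr),\quad
 \bigl(\tfrac14,\tfrac38,\tfrac38\bigr),\quad
 \bigl(\tfrac14,\tfrac13,\tfrac5{12}\bigr).
 \]
\end{enumerate}
\end{mainthm}

The triples in (1) belong to the Dynkin diagrams $D_n$, $E_6$, $E_7$ and
$E_8$. All of these contribute, although $D_{2n+1}$ and $E_7$ are not
principal graphs of any subfactor \cite{Izumi91}. The reason is the
following embedding theorem.

\begin{mainthm}\label{thm:B}
Let $B\subset A$ be a connected inclusion of finite-dimensional
$C^*$-algebras with its Markov trace, whose inclusion graph has square
norm $d\le4$. For every inclusion $N\subset M$ of $\II$ factors of index
$d$ there is a unital trace-preserving embedding $\pi\colon A\to M$ with
$E_N\circ\pi=\pi\circ E_B$.
\end{mainthm}

Below index $4$, the closest earlier results are the construction of
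Goodman, de la Harpe and Jones \cite[Ch.~4]{GHJ}, on which our proof
rests, and Ocneanu's classification of connections between Dynkin
diagrams with the same Coxeter number \cite{Ocneanu}. The two theorems
solve the orthogonalization problem in this range of indices.

\begin{maincor}\label{cor:C}
Let $[M:N]\le4$. A tracial von Neumann algebra $K$ has a unital
trace-preserving copy in $M$ orthogonal to $N$ if and only if either
\begin{enumerate}
\item $K$ is finite-dimensional and abelian, and the traces of its
 minimal projections lie in $\Lam(M,N)$; or
\item $[M:N]=4$ and $K=M_2(\C)$.
\end{enumerate}
\end{maincor}

Above $4$ the sets depend on more than the index, but
\eqref{eq:entrywise} survives for a while. For $d\ge4$ let
$t\in(0,\frac12]$ be given by $t(1-t)=\lambda$. Let $d_*=4.0795\ldots$ be
the value of $d$ at which $a_1+a_2+t=1$. A \emph{spider} is a finite tree
made of paths joined at one common end, and $\mathcal S$ is the countable
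set of square norms of spiders. The least element of $\mathcal S$ above
$4$ is $\norm{E_{10}}^2=4.0264\ldots$ \cite[App.~I]{GHJ}.

\begin{mainthm}\label{thm:D}
Let $4<d<d_*$.
\begin{enumerate}
\item If $d\notin\mathcal S$, then every inclusion of index $d$ satisfies
 \eqref{eq:entrywise}. Up to order, the only proper tuple that can occur
 is $(\lambda,\lambda,1-2\lambda)$, and it occurs if and only if
 $N'\cap M=\C1$.
\item If $d\in\mathcal S$, then \eqref{eq:entrywise} fails for every
 locally trivial inclusion of index $d$.
\end{enumerate}
In particular, $\norm{E_{10}}^2$ is the smallest index at which
\eqref{eq:entrywise} can fail.
\end{mainthm}

Thus the questions of Popa and C\'aceres have positive answers for all
indices below $\norm{E_{10}}^2$, and for all but countably many below
$d_*$. We do not settle them for the remaining indices; see
Section~\ref{sec:final}.

\subsection*{Strategy of the proof}
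If numbers $a_{j_1},\dots,a_{j_k}$ add up to $1$, they determine a
positive eigenvector, with eigenvalue $\sqrt d$, of the spider with legs
of lengths $j_1,\dots,j_k$. Theorem~\ref{thm:A} is therefore a
consequence of Theorem~\ref{thm:B} for spiders.

Every subfactor of index $d$ contains every amplification of the
subfactor $R_\lambda\subset R$ generated by the Jones projections. So it
is enough to embed $B\subset A$ in one such amplification. The tower of
$B\subset A$ contains a copy of $R_\lambda\subset R$, which is an
inclusion in the wrong direction. We reverse it by taking commutants:
$B$ commutes with $R$, and $A$ commutes with $R_\lambda$. For $d<4$ the
commutants are $\II$ factors, and they form an amplification of the kind
we need.

For $d=4$ this finiteness is lost. There we first find a copy of
$M_2(\C)$ orthogonal to $R_\lambda$, using the uniqueness of minimal
actions of $SO(3)$, and then apply the McKay correspondence. For $d>4$
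the argument cannot continue, since a quadratic identity shows that
$R_\lambda\subset R$ admits no proper tuple.

\subsection*{Organization}
Section~\ref{sec:prelim} recalls the known results that we use and
reduces embedding questions to $R_\lambda\subset R$.
Section~\ref{sec:spiders} relates tuples to spiders.
Sections~\ref{sec:below} and~\ref{sec:four} prove Theorem~\ref{thm:B}, and
Section~\ref{sec:partitions} deduces Theorem~\ref{thm:A} and
Corollary~\ref{cor:C}. Section~\ref{sec:above} proves
Theorem~\ref{thm:D}, and Section~\ref{sec:final} describes what remains
open.

\subsection*{AI use statement}
This paper was written by Claude (Anthropic). Its proofs have not been
checked by a human reader.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Traces are normalized and denoted by $\tau$, and expectations preserve the
trace unless we say otherwise. All statements are trivial for $d=1$, so we
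assume $1<d<\infty$, and we write $\delta=\sqrt d$. By Jones' theorem
\cite{Jones83}, if $d<4$ then $d=4\cos^2(\pi/h)$ for an integer $h\ge4$,
and $N'\cap M=\C1$.

For $s>0$, the amplification $N^s\subset M^s$ is the inclusion
$pM_n(N)p\subset pM_n(M)p$, where $p\in M_n(N)$ is a projection of
normalized trace $s/n$. It has index $d$, and amplifying it by $1/s$ gives
back $N\subset M$. We say that $N\subset M$ \emph{contains} an inclusion
$Q\subset P$ of tracial algebras if there is a unital trace-preserving
normal embedding $\pi\colon P\to M$ with $E_N\circ\pi=\pi\circ E_Q$. This
relation is transitive.

\subsection{The relative dimension set}
For $d=4\cos^2(\pi/h)$, the sequence \eqref{eq:recursion} increases and
stops at $a_{h-2}=1$. For $d\ge4$ it is infinite and increases strictly
to $t$.

\begin{theorem}[{\cite{Popa89}; see \cite[\S3.3]{Popa19}}]\label{thm:popa}
Let $N\subset M$ have index $d$. If $d=4\cos^2(\pi/h)$, then
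$\Lam(M,N)=\{a_0,\dots,a_{h-2}\}$. If $d\ge4$, then
$\Lam(M,N)\cap(0,t)=\{a_j:j\ge1\}$.
\end{theorem}
In particular, every nonzero element of $\Lam(M,N)$ is at least
$a_1=\lambda$.

\begin{theorem}[{\cite[Thm.~A]{Caceres26}}]\label{thm:caceres}
If $N\subset M$ is extremal, for instance irreducible, and $4<d<\infty$,
then $[t,1-t]\subset\Lam(M,N)$.
\end{theorem}

\subsection{Markov inclusions}
A \emph{Markov inclusion of index $d$} is a unital inclusion $B\subset A$
of finite-dimensional $C^*$-algebras whose inclusion graph $\Gamma$ is
connected and has $\norm\Gamma^2=d$, equipped with its Markov trace. This
is the trace whose values on the minimal projections of $A$ are
proportional to the Perron--Frobenius eigenvector of $\Gamma$
\cite[Ch.~2]{GHJ}.

\begin{lemma}\label{lem:trace}
Let $B\subset A$ be a Markov inclusion. A unital $*$-homomorphism
$\pi\colon A\to M$ with $E_N\circ\pi=\pi\circ E_B$ preserves the trace.
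\end{lemma}
\begin{proof}
Write $\tau(\pi(a))=\tau(ca)$ with $c$ in the center of $A$. Since
$\tau\circ\pi=\tau\circ\pi\circ E_B$, we have $c=E_B(c)$. The graph is
connected, so the central elements of $A$ that lie in $B$ are scalars.
Hence $c=1$.
\end{proof}

\subsection{The Jones subfactor}
Consider projections $e_1,e_2,\dots$ in a tracial von Neumann algebra with
\begin{equation}\label{eq:TL}
 e_ie_{i\pm1}e_i=\lambda e_i,\qquad
 e_ie_j=e_je_i\quad(|i-j|\ge2),\qquad
 \tau(we_{n+1})=\lambda\tau(w)\quad(w\in T_n),
\end{equation}
where $T_n$ is the unital algebra generated by $e_1,\dots,e_n$. Put
\[
 R=\{e_1,e_2,\dots\}'',\qquad R_\lambda=\{e_2,e_3,\dots\}'' ,
\]
and let $E\colon R\to R_\lambda$ be the expectation. We use the following
facts from \cite{Jones83} and \cite[\S1]{PP86}.
\begin{enumerate}
\item[(J1)] $R_\lambda\subset R$ is an inclusion of $\II$ factors of index
 $d$, determined up to isomorphism by $\lambda$. It is isomorphic to its
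 basic construction $R\subset\langle R,e_{R_\lambda}\rangle$.
\item[(J2)] $e_1y=d\,e_1E(e_1y)$ for all $y\in R$.
\item[(J3)] Each $T_n$ is finite-dimensional, and
 $T_n=\spn(S_n\cup S_ne_1S_n)$, where $S_n$ is the unital algebra
 generated by $e_2,\dots,e_n$.
\item[(J4)] If $d=4\cos^2(\pi/h)$, then $e_1\vee\dots\vee e_n=1$ for
 $n\ge h-2$.
\end{enumerate}

\begin{proposition}[Reduction to the Jones subfactor]\label{prop:transfer}
Every inclusion $N\subset M$ of index $d$ contains
$R_\lambda^s\subset R^s$ and its opposite, for every $s>0$.
\end{proposition}
\begin{proof}
The case $s=1$ is well known, and we recall it. Choose a tunnel
$M\supset N\supset N_1\supset\cdots$. Its Jones projections $e_1\in M$,
$e_2\in N$, $e_3\in N_1,\dots$ satisfy \eqref{eq:TL}, so they generate a
copy of $R_\lambda\subset R$ with $R_\lambda\subset N$. For
$x,y\in R_\lambda$ we have $E_N(xe_1y)=\lambda xy$. By (J3) and normality,
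$E_N(R)\subset R_\lambda$, so $E_N$ restricts to $E$.

For general $s$, apply this to $N^{1/s}\subset M^{1/s}$ and amplify by
$s$, using a projection in a matrix algebra over $R_\lambda$. For the
opposite inclusion, apply the result to
$N^{\mathrm{op}}\subset M^{\mathrm{op}}$.
\end{proof}

\section{Spiders}\label{sec:spiders}

For integers $j_1,\dots,j_k\ge1$, let $S(j_1,\dots,j_k)$ be the spider
with a center and $k$ legs, the $i$th leg having $j_i$ vertices besides
the center. For example, $E_8=S(1,2,4)$ and $E_{10}=S(1,2,6)$.

\begin{lemma}\label{lem:spider}
The following are equivalent:
\begin{enumerate}
\item $a_{j_1},\dots,a_{j_k}$ are all defined, and $\sum_ia_{j_i}=1$;
\item $\norm{S(j_1,\dots,j_k)}=\delta$.
\end{enumerate}
In this case the Perron--Frobenius eigenvector that equals $1$ at the
center equals $\delta a_{j_i}$ at the first vertex of the $i$th leg.
\end{lemma}
\begin{proof}
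Let $\mu$ be a strictly positive function on the vertices. On a leg of
length $j$, denote its values by $\mu_0,\mu_1,\dots,\mu_j$, starting at
the center, and put $\mu_{j+1}=0$. Set
\[
 b_m=\frac{\mu_{j-m+1}}{\delta\mu_{j-m}}\qquad(0\le m\le j),
\]
so that $b_0=0$. For $1\le l\le j$ and $m=j-l$, the eigenvalue equation
$\mu_{l-1}+\mu_{l+1}=\delta\mu_l$ reads
$\mu_{l-1}=\delta\mu_l(1-b_m)$. This holds exactly when $b_m<1$ and
$b_{m+1}=\lambda/(1-b_m)$. Hence the equation holds along the leg if and
only if $a_m$ is defined and equal to $b_m$ for all $m\le j$. When this is
so on every leg, the equation at the center reads $\sum_ia_{j_i}=1$.

A connected graph has norm $\delta$ if and only if it has a strictly
positive eigenvector with eigenvalue $\delta$. So (2) implies (1).
Conversely, under (1) we define such a vector by taking $\mu_0=1$ and
$b_m=a_m$ on each leg.
\end{proof}

\begin{proposition}\label{prop:spider}
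Suppose that $\sum_ia_{j_i}=1$, and that every inclusion of index $d$
contains every Markov inclusion with graph $S(j_1,\dots,j_k)$. Then
$(a_{j_1},\dots,a_{j_k})\in\Lam_{k-1}(M,N)$ for every $N\subset M$ of
index $d$.
\end{proposition}
\begin{proof}
Let $B\subset A$ be the Markov inclusion with this graph in which $B$ is
abelian, with minimal projections indexed by the vertices at even distance
from the center. Let $z\in B$ be the minimal projection attached to the
center. Then $z=p_1+\dots+p_k$, where $p_i$ is a minimal projection in the
summand of $A$ attached to the first vertex of the $i$th leg. By
Lemma~\ref{lem:spider}, $\tau(p_i)=a_{j_i}\tau(z)$. Since $zBz=\C z$, it
follows that $E_B(p_i)=a_{j_i}z$.

Put $s=1/\tau(z)$, and let $\pi$ embed $B\subset A$ in $N^s\subset M^s$.
Then $\pi(z)$ is a projection of trace $1/s$ in $N^s$, so the compression
of $N^s\subset M^s$ by $\pi(z)$ is isomorphic to $N\subset M$. The
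projections $\pi(p_i)$ form the required partition of its unit.
\end{proof}

\section{Commuting squares below index four}\label{sec:below}

In this section $d=4\cos^2(\pi/h)<4$, and $B\subset A$ is a Markov
inclusion of index $d$. Let
\[
 A_0=B\subset A_1=A\subset A_2\subset\cdots
\]
be its tower of basic constructions, with Jones projections
$e_n\in A_{n+1}$. Let $P$ be the von Neumann algebra generated by the
tower in the GNS representation of the Markov trace. The $e_n$ satisfy
\eqref{eq:TL}, so $R_\lambda\subset R\subset P$; this is the setting of
\cite[Ch.~4]{GHJ}. Recall that
\begin{equation}\label{eq:tower}
 e_n\in A_{n-1}',\qquad A_{n+1}e_n=A_ne_n,\qquad
 e_1ae_1=E_B(a)e_1\quad(a\in A).
\end{equation}
In particular, $B$ commutes with $R$, and $A$ commutes with $R_\lambda$.

\begin{lemma}\label{lem:support}
If $n\ge h-2$ and $1\le j\le n$, there are finitely many $v_i\in T_n$ with
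$\sum_iv_ie_jv_i^*=1$.
\end{lemma}
\begin{proof}
The partial isometries $\delta e_le_{l+1}$ show that $e_1,\dots,e_n$ are
equivalent in $T_n$. By (J4), each has central support $1$ in this
finite-dimensional $C^*$-algebra. So $1$ is a finite sum of projections of
$T_n$ that are equivalent to subprojections of $e_j$.
\end{proof}

From now on, $R'$ and $R_\lambda'$ denote the commutants of $R$ and
$R_\lambda$ acting on $L^2(P)$ by left multiplication. Thus $B\subset R'$
and $A\subset R_\lambda'$.

\begin{lemma}[The commutants]\label{lem:commutants}
The inclusion $R'\subset R_\lambda'$ is isomorphic to the opposite of
$R_\lambda^s\subset R^s$ for some $0<s<\infty$.
\end{lemma}
\begin{proof}
Let $n\ge h-2$, and write $1=\sum_iv_ie_nv_i^*$ with
$v_i\in T_n\subset A_{n+1}$. For $x\in A_{n+1}$, \eqref{eq:tower} gives
\[
 x=\sum_i(xv_ie_n)v_i^*\in\spn A_ne_nT_n\subset\spn A_nR .
\]
By induction, $\bigcup_nA_n\subset\spn A_{h-2}R$. Taking adjoints, we see
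that $L^2(P)$ is generated as a left $R$-module by the finite-dimensional
space $A_{h-2}$. So it has finite dimension $s$ over $R$.

Hence $L^2(P)$ is isomorphic, as a left $R$-module, to a submodule of a
finite multiple of $L^2(R)$. On $L^2(R)$, with its canonical conjugation
$J$, the commutants of $R$ and $R_\lambda$ are $JRJ$ and
$J\langle R,e_{R_\lambda}\rangle J$. Therefore $R'\subset R_\lambda'$ is
the amplification by $s$ of this pair. By (J1), the pair is
anti-isomorphic to $R_\lambda\subset R$.
\end{proof}

\begin{lemma}[The expectation]\label{lem:expectation}
Choose $v_i\in T_{h-2}$ with $\sum_iv_ie_1v_i^*=1$. The trace-preserving
expectation of $R_\lambda'$ onto $R'$ is
\[
 F(x)=\sum_iv_ie_1xe_1v_i^* .
\]
\end{lemma}
\begin{proof}
Put $m_i=\delta v_ie_1\in R$, so that $F(x)=\lambda\sum_im_ixm_i^*$. By
(J2), for $y\in R$,
\[
 \sum_im_iE(m_i^*y)=\sum_iv_i\,d\,e_1E(e_1v_i^*y)=\sum_iv_ie_1v_i^*y=y ,
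\]
and by taking adjoints $y=\sum_iE(ym_i)m_i^*$. For $x\in R_\lambda'$ and
$y\in R$ we obtain
\[
 yF(x)=\lambda\sum_{i,j}m_iE(m_i^*ym_j)\,x\,m_j^*
 =\lambda\sum_im_ix\sum_jE(m_i^*ym_j)m_j^*=F(x)y .
\]
So $F$ takes values in $R'$. It is normal, unital, completely positive and
$R'$-bimodular, hence a conditional expectation onto $R'$.

Let $\tau'$ be the trace of the $\II$ factor $R_\lambda'$. The normal
state $\tau'\circ F$ is invariant under conjugation by the unitaries of
$R'$. Its density is therefore affiliated with
$(R')'\cap R_\lambda'=R\cap R_\lambda'$, which is $\C1$ because $d<4$.
Thus $\tau'\circ F=\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for $d<4$]
Let $a\in A$. By \eqref{eq:tower}, and because $B$ commutes with the
$v_i$,
\[
 F(a)=\sum_iv_iE_B(a)e_1v_i^*=E_B(a)\sum_iv_ie_1v_i^*=E_B(a).
\]
By Lemmas~\ref{lem:expectation} and~\ref{lem:trace}, the inclusion
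$R'\subset R_\lambda'$ contains $B\subset A$. By
Lemma~\ref{lem:commutants} and Proposition~\ref{prop:transfer}, every
inclusion of index $d$ contains $R'\subset R_\lambda'$.
\end{proof}

\section{Commuting squares at index four}\label{sec:four}

Now let $\lambda=\frac14$. Write $M_2=M_2(\C)$, with normalized trace
$\tr$, and let $G=SO(3)=PU(2)$ act on $M_2$ by conjugation. An action of
$G$ on a factor $P$ is \emph{minimal} if it is faithful and
$(P^G)'\cap P=\C1$. We use the following theorem, which has its origins
in work of Ocneanu and of Popa and Wassermann \cite{PW92}.

\begin{theorem}[{\cite{MT07}}]\label{thm:MT}
Any two minimal actions of a second countable compact group on the
hyperfinite $\II$ factor are conjugate.
\end{theorem}

\begin{proposition}\label{prop:M2}
The inclusion $R_{1/4}\subset R$ contains $\C\subset M_2$.
\end{proposition}
\begin{proof}
\emph{The fixed point model.} Let $P=\overline\bigotimes_{n\ge2}M_2$ with
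the product action of $G$, so that
$M_2\otimes P=\overline\bigotimes_{n\ge1}M_2$. Let $e_j$ be the projection
onto the antisymmetric vector in the positions $j$ and $j+1$. These
projections satisfy \eqref{eq:TL} with $\lambda=\frac14$, and $1-2e_j$ is
the flip of the two positions. By Schur--Weyl duality,
\[
 R_{1/4}=P^G,\qquad R=(M_2\otimes P)^G,\qquad E=(\tr\otimes\id)|_R ;
\]
this is the model of \cite[\S4.7]{GHJ}. The action on $P$ is faithful. It
is minimal because $P^G$ contains all finite permutations of the
positions, and only scalars commute with these.

\emph{A second minimal action.} Give $Y=G^{\Z}$ the product of the Haar
measures, and let $Q=L^\infty(Y)\rtimes\Z$ be the crossed product by the
Bernoulli shift, with canonical unitary $u$. This is the hyperfinite $\II$
factor. The formulas
\[
 \beta_g(u)=u,\qquad \beta_g(f)\bigl((y_n)_n\bigr)=f\bigl((y_ng)_n\bigr)
\]
define a faithful action of $G$ on $Q$. The algebra $Q^G$ contains $u$ and
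all bounded functions of the sequence $(y_{n+1}y_n^{-1})_n$. The terms of
this sequence are independent and Haar distributed, so the shift acts
essentially freely on it. Hence an element of $(Q^G)'\cap Q$ lies in
$L^\infty(Y)$. It commutes with $u$, so it is a scalar by ergodicity. Thus
$\beta$ is minimal.

\emph{The embedding.} By Theorem~\ref{thm:MT}, we may replace $P$ by $Q$
in the fixed point model. Define
\[
 \pi\colon M_2\to M_2\otimes L^\infty(Y),\qquad
 \pi(a)(y)=\Ad(y_0^{-1})(a).
\]
This is a unital $*$-homomorphism. Since
$\Ad(g)\Ad((y_0g)^{-1})=\Ad(y_0^{-1})$, its range lies in
$(M_2\otimes Q)^G$. Finally, $(\tr\otimes\id)(\pi(a))=\tr(a)1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for $d=4$]
The inclusion graph $\Gamma$ of $B\subset A$ is connected and bipartite,
and has norm $2$. So it is one of the affine diagrams
$\widetilde A_{2n-1}$, $\widetilde D_n$, $\widetilde E_6$,
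$\widetilde E_7$, $\widetilde E_8$ \cite[\S1.4]{GHJ}. By the McKay
correspondence \cite{McKay80}, there is a finite subgroup $H\subset SU(2)$
whose irreducible representations $V_v$ are indexed by the vertices of
$\Gamma$ and satisfy
\[
 V_v\otimes\C^2\cong\bigoplus_wV_w^{\oplus\Gamma_{vw}} .
\]
Write $B=\bigoplus_vM_{n_v}(\C)$, with $v$ running over one color class,
and put $V=\bigoplus_vV_v^{\oplus n_v}$. A finite-dimensional inclusion is
determined by its graph and the block sizes of the smaller algebra, so
\[
 (B\subset A)\cong
 \bigl(\End_H(V)\otimes1\subset\End_H(V\otimes\C^2)\bigr).
\]
The normalized trace of $\End(V\otimes\C^2)$ gives a minimal projection in
the summand $w$ of $A$ a weight proportional to $\dim V_w$. As
$(\dim V_w)_w$ is the Perron--Frobenius eigenvector of $\Gamma$, this
trace restricts to the Markov trace. The partial trace $\id\otimes\tr$ is
$H$-equivariant, so it maps $A$ into $B$ and restricts to $E_B$.

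Thus $\End(V)\subset\End(V)\otimes M_2$ contains $B\subset A$. By
Proposition~\ref{prop:M2}, it is itself contained in
$\End(V)\otimes R_{1/4}\subset\End(V)\otimes R$, which is an amplification
of $R_{1/4}\subset R$. Proposition~\ref{prop:transfer} finishes the proof.
\end{proof}

\section{Partitions of unity and orthogonal subalgebras}
\label{sec:partitions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The left side of \eqref{eq:entrywise} is always contained in the right
side. Zero entries can be discarded, and the reverse inclusion is clear
for tuples with at most two entries. So let $\alpha$ be a proper tuple
with entries in $\Lam(M,N)$ and sum $1$.

If every entry is of the form $a_j$, then $\alpha$ occurs, by
Lemma~\ref{lem:spider}, Theorem~\ref{thm:B} and
Proposition~\ref{prop:spider}. By Theorem~\ref{thm:popa}, this covers all
cases with $d<4$. It also covers all cases with $d=4$ in which every entry
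is less than $\frac12$, and in particular the tuple
$(\frac14,\frac14,\frac14,\frac14)$. If $d=4$ and some entry is at least
$\frac12$, then, since the others are at least $\frac14$, the tuple is a
permutation of $(\frac14,\frac14,\frac12)$. It is obtained by adding two
of the projections in a partition for
$(\frac14,\frac14,\frac14,\frac14)$. This proves \eqref{eq:entrywise}.

The last step also shows that $\frac12\in\Lam(M,N)$ when $d=4$. By
Theorem~\ref{thm:popa} and the symmetry $\alpha\mapsto1-\alpha$, the set
$\Lam(M,N)$ therefore depends only on $d$ for all $d\le4$. By
\eqref{eq:entrywise}, so does $\Lam_{k-1}(M,N)$.

By Lemma~\ref{lem:spider}, the proper tuples with entries of the form
$a_j$ correspond to the spiders of norm $\delta$ with at least three legs.
We read these off from the classification of graphs of norm at most $2$
\cite[\S1.4]{GHJ}. Those of norm $2\cos(\pi/h)$ are
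\[
 D_n=S(1,1,n-3),\quad E_6=S(1,2,2),\quad E_7=S(1,2,3),\quad E_8=S(1,2,4),
\]
where $n\ge4$, and $h=2n-2$, $12$, $18$, $30$ respectively. Those of norm
$2$ are
\[
 \widetilde D_4=S(1,1,1,1),\quad \widetilde E_6=S(2,2,2),\quad
 \widetilde E_7=S(1,3,3),\quad \widetilde E_8=S(1,2,5).
\]
Since $a_j=j/(2j+2)$ when $d=4$, we obtain the stated list.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The algebras in (1) and (2) have copies orthogonal to $N$, by
Theorem~\ref{thm:A} and by Theorem~\ref{thm:B} for $\C\subset M_2$.

Conversely, let $K\subset M$ be orthogonal to $N$. Let $e_N$ be the Jones
projection in the basic construction $M_1$. If $x_1,\dots,x_r\in K$ are
orthonormal for $\tau$, then $E_N(x_i^*x_j)=\delta_{ij}1$. So the
operators $x_ie_Nx_i^*$ are mutually orthogonal projections, each of trace
$\lambda$. Hence $\dim K\le d$.

Suppose that $K$ has a summand $M_m(\C)$, with unit $z$, matrix units
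$f_{ab}$ and $\tau(f_{11})=\alpha$. Applying the previous observation to
the elements $\alpha^{-1/2}f_{ab}$ gives
\[
 \alpha^{-1}\sum_{a,b}f_{ab}e_Nf_{ba}\le z .
\]
Taking the expectation onto $M$ yields $\alpha^{-1}\lambda m\le1$.
Therefore
\[
 m^2\lambda\le m\alpha=\tau(z)\le1 .
\]
If $m\ge2$, this forces $d=4$, $m=2$ and $z=1$, which is (2). Otherwise
$K$ is abelian, and (1) holds by the definition of $\Lam(M,N)$.
\end{proof}

\section{Inclusions of index above four}\label{sec:above}

Throughout this section $d>4$, so that $t<\frac12$. Since
$\lambda=t(1-t)$, we have
\begin{equation}\label{eq:order}
 a_2<t<2\lambda<1-t .
\end{equation}

\subsection{Locally trivial inclusions}
\begin{definition}
The inclusion $N\subset M$ is \emph{locally trivial} if there is a
projection $f\in N'\cap M$ of trace $t$ with $fMf=Nf$ and
$(1-f)M(1-f)=N(1-f)$.
\end{definition}
Such inclusions exist at every index $d>4$, and $R_\lambda\subset R$ is
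one of them \cite{PP86}. For two projections the next lemma is due to Popa
\cite{Popa89}; see \cite[\S3.3]{Popa19}.

\begin{lemma}\label{lem:loctriv}
If $N\subset M$ is locally trivial, then every tuple in
$\Lam_{k-1}(M,N)$ has an entry that is at least $1-t$. In particular, no
proper tuple occurs.
\end{lemma}
\begin{proof}
Put $f'=1-f$, and let $p\in M$ be a projection with $E_N(p)=\alpha1$.
Write $fpf=xf$ and $f'pf'=yf'$, where $x,y\in N$ are self-adjoint. Since
$f$ commutes with $N$, we have $E_N(f)=t1$ and
$E_N(fpf')=E_N(f'pf)=0$. Thus
\[
 tx+(1-t)y=\alpha1 .
\]
The operators $fpf'pf=(x-x^2)f$ and $f'pfpf'=(y-y^2)f'$ have the same
trace, so
\[
 t\,\tau(x-x^2)=(1-t)\,\tau(y-y^2).
\]
Eliminating $y$ gives
\begin{equation}\label{eq:quadratic}
 2t(1-t-\alpha)\,\tau(x)=\alpha(1-t-\alpha)+t(1-2t)\,\tau(x^2).
\end{equation}
The last term is nonnegative. Hence $\tau(x)\ge\alpha/(2t)$ whenever
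$\alpha<1-t$.

Now let $p_1+\dots+p_k=1$ with $E_N(p_i)=\alpha_i1$, and write
$fp_if=x_if$. Then $\sum_ix_i=1$. If all the $\alpha_i$ were less than
$1-t$, we would get $1=\sum_i\tau(x_i)\ge1/(2t)>1$. So some entry is at
least $1-t$. The others add up to at most $t<2\lambda$, and each nonzero
one is at least $\lambda$. So at most one of them is nonzero.
\end{proof}

\subsection{Irreducible inclusions}
\begin{lemma}\label{lem:Dinfty}
If $N'\cap M=\C1$, then $(\lambda,\lambda,1-2\lambda)\in\Lam_2(M,N)$.
\end{lemma}
\begin{proof}
Let $N_1\subset N\subset M$ be a downward basic construction, with Jones
projection $e\in M$. Then $N_1\subset N$ is irreducible of index $d$. By
Theorem~\ref{thm:caceres} there is a projection $q\in N$ with
$E_{N_1}(q)=\frac12$. The symmetry $u=2q-1\in N$ satisfies
$eue=E_{N_1}(u)e=0$. So $e$ and $ueu$ are orthogonal projections, and both
have expectation $\lambda1$ onto $N$.
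\end{proof}

\subsection{The first interval above four}
The function $a_1+a_2+t$ of $d$ is continuous and strictly decreasing on
$[4,\infty)$. It equals $\frac{13}{12}$ at $d=4$ and tends to $0$. So
$d_*$ is well defined, and
\begin{equation}\label{eq:dstar}
 a_1+a_2+t>1\qquad(4<d<d_*).
\end{equation}
At $d=\norm{E_{10}}^2$, Lemma~\ref{lem:spider} gives
$1=a_1+a_2+a_6<a_1+a_2+t$. Hence $\norm{E_{10}}^2<d_*$.

\begin{lemma}\label{lem:candidates}
Let $4<d<d_*$, and let $\alpha$ be a proper tuple with entries in
$\Lam(M,N)$ and sum $1$. Then either $\alpha$ is a permutation of
$(\lambda,\lambda,1-2\lambda)$, or $\alpha=(a_{j_1},\dots,a_{j_k})$ for a
spider $S(j_1,\dots,j_k)$ of norm $\delta$.
\end{lemma}
\begin{proof}
If all entries are less than $t$, the second alternative holds, by
Theorem~\ref{thm:popa} and Lemma~\ref{lem:spider}. Suppose that
$\alpha_k\ge t$. By \eqref{eq:dstar}, the other entries add up to less
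than $a_1+a_2$, which is less than $3\lambda$ by \eqref{eq:order}. So
there are exactly two of them, and both are less than $a_2$. By
Theorem~\ref{thm:popa}, both equal $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We first recall why $N\subset M$ is either irreducible or locally trivial
\cite{PP86}. Let $f_1,\dots,f_r$ be a partition of unity by minimal
projections of $N'\cap M$, and put $d_i=[f_iMf_i:Nf_i]$. Jones' local
index formula \cite{Jones83} and the Cauchy--Schwarz inequality give
\[
 d=\sum_i\frac{d_i}{\tau(f_i)}\ge\Bigl(\sum_i\sqrt{d_i}\Bigr)^2 .
\]
Each $d_i$ is either $1$ or at least $2$, and $d<(1+\sqrt2)^2$. So either
$r=1$, or $r=2$ and $d_1=d_2=1$. In the second case
$\tau(f_1)\tau(f_2)=\lambda$, and the inclusion is locally trivial.

(1) Let $d\notin\mathcal S$. By Lemma~\ref{lem:candidates}, the only
proper tuple that can belong to the right side of \eqref{eq:entrywise} is,
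up to order, $(\lambda,\lambda,1-2\lambda)$. If $N\subset M$ is
irreducible, this triple occurs by Lemma~\ref{lem:Dinfty}. If
$N\subset M$ is locally trivial, then $1-2\lambda\notin\Lam(M,N)$ by
Lemma~\ref{lem:loctriv}, because both entries of $(2\lambda,1-2\lambda)$
are less than $1-t$ by \eqref{eq:order}. The triple then belongs to
neither side. In both cases \eqref{eq:entrywise} holds.

(2) Let $\norm{S(j_1,\dots,j_k)}^2=d$. Paths have norm less than $2$, so
$k\ge3$. By Lemma~\ref{lem:spider} and Theorem~\ref{thm:popa}, the proper
tuple $(a_{j_1},\dots,a_{j_k})$ belongs to the right side of
\eqref{eq:entrywise}. For a locally trivial inclusion it does not belong
to the left side, by Lemma~\ref{lem:loctriv}.

The last assertion follows from (1), (2) and Theorem~\ref{thm:A}, since
$\mathcal S$ does not meet $(4,\norm{E_{10}}^2)$.
\end{proof}

\section{Further remarks and questions}\label{sec:final}

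\begin{remark}[Extremal inclusions]
The counterexamples to \eqref{eq:entrywise} in Theorem~\ref{thm:D} are not
extremal. We do not know whether \eqref{eq:entrywise} holds for every
extremal inclusion of finite index. By Theorems~\ref{thm:popa}
and~\ref{thm:caceres}, this would answer \cite[Rem.~6.5]{Caceres26} in
full. The first case that we cannot decide is the triple $(a_1,a_2,a_6)$
in an arbitrary irreducible inclusion of index $\norm{E_{10}}^2$. By
Lemma~\ref{lem:loctriv}, it cannot be found inside an amplification of
$R_\lambda\subset R$, so the method of
Proposition~\ref{prop:transfer} does not reach it.
\end{remark}

\begin{remark}[Unitary bases]
Let $[M:N]=n$ be an integer. By \cite[\S3.5]{Popa19}, $M$ has an
orthonormal basis of $n$ unitaries over $N$ exactly when
$(\frac1n,\dots,\frac1n)\in\Lam_{n-1}(M_1,M)$. This tuple comes from the
spider with $n$ legs of length one. So \eqref{eq:entrywise} for extremal
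inclusions would also answer Popa's question whether every irreducible
subfactor of integer index $n\ge5$ has such a basis; see
\cite[Question~C]{BakshiGuin}. Our results leave that question open.
\end{remark}

\end{document}
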